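\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\G}{\mathcal{G}}

\title{An exact inclination degeneracy for self-gravitating galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Of the six phase-space coordinates of a star in a distant galaxy, only the two sky coordinates and the line-of-sight velocity are observed. Whether their joint distribution determines the inclination of a steady axisymmetric galaxy has been disputed on numerical evidence since 2005, even for galaxies without dark matter. We prove that in general it does not. For any two inclinations strictly between face-on and edge-on, we construct two axisymmetric steady solutions of the Vlasov--Poisson system whose observations at those inclinations have exactly the same distribution. Their shapes differ, and the mass ratio is unbounded over such pairs. The examples are homogeneous spheroids. Among nonresonant homogeneous spheroids with arbitrary distribution functions, we show that at most two fit the same data, and we characterize the ambiguous ones outside one explicit parameter relation. If the figure of the galaxy may rotate, a single data set is fitted exactly at every inclination above the usual photometric limit.
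\end{abstract}

\section{Introduction}

Dynamical modelling seeks the mass and the three-dimensional shape of a galaxy from the projected positions and velocities of its stars. Let $(\mathbf{x},\mathbf{v})\in\R^6$ be the position and velocity of a random star, let $\mu$ be its law, and let $M$ be the total mass. Suppose that mass follows light. With the gravitational constant set to one, the potential is then
\[
\Phi(\mathbf{y})=-M\,E|\mathbf{y}-\mathbf{x}|^{-1}.
\]
The galaxy is \emph{steady} if $\mu$ is invariant under the flow of $\ddot{\mathbf{x}}=-\nabla\Phi(\mathbf{x})$, so that $M\mu$ is a stationary solution of the Vlasov--Poisson system. It is \emph{axisymmetric} if $\mu$ is invariant under rotations about the third axis. An observer whose line of sight makes the angle $\theta\in(0,\pi/2]$ with that axis records
\begin{equation}\label{eq:data}
X=x_1,\qquad Y=x_2\cos\theta+x_3\sin\theta,\qquad V=v_2\sin\theta-v_3\cos\theta .
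\end{equation}
We call $\theta$ the \emph{inclination} and the law of $(X,Y,V)$ the \emph{data}. The data consist of the image and the whole line-of-sight velocity distribution at every point of the sky, free of noise. The problem is whether they determine $\theta$.

The image alone does not. A spheroid with semi-axes $(1,1,\sqrt t)$, $0<t<1$, is seen as an ellipse with semi-axes $(1,\sqrt s)$, where
\begin{equation}\label{eq:s}
s=\cos^2\theta+t\sin^2\theta .
\end{equation}
So every $\theta$ above the \emph{photometric limit} $\arccos\sqrt s$ is possible. Deprojection can be ambiguous even when $\theta$ is known; see Rybicki \cite{ryb} and Gerhard and Binney \cite{gb}. If the potential may be chosen freely, by adding dark matter, it is easy to make the velocities uninformative as well. Let $\Phi$ be a fixed function of $x_1^2+x_2^2+x_3^2/t$, and let the stars have a density proportional to a fixed function of the energy. Their data then depend on $(t,\theta)$ only through $s$. When mass follows light this freedom is gone. The shape then dictates the ratio of vertical to radial forces, and one may hope that the velocities reveal it.

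The evidence on this question has been numerical and conflicting. Verolme \emph{et al.}\ \cite{ver} reported a measurement of the inclination of M32 from its stellar kinematics. Krajnovi\'c \emph{et al.}\ \cite{kra} found that the inclination was barely constrained even by perfect input. They suggested that there is a fundamental degeneracy and left the matter open. Van den Bosch and van de Ven \cite{bv} obtained similar results. They pointed out that data in three variables might be used up in determining a distribution function of three integrals. Cappellari \cite{cap} reviews this work. Lipka and Thomas \cite{lt}, who describe the question as a point of contention, recovered inclinations accurately in their simulations. See Pascale \emph{et al.}\ \cite{pas} for a recent discussion. Such experiments cannot distinguish a small difference in the data from no difference. We know of no earlier example of two steady axisymmetric galaxies, with mass following light, that have different inclinations and shapes but equal data.

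It will be shown below that such examples exist. Put
\begin{equation}\label{eq:I}
I_1(t)=\int_0^\infty\frac{du}{(1+u)^2(t+u)^{1/2}},\qquad
I_3(t)=\int_0^\infty\frac{du}{(1+u)(t+u)^{3/2}},\qquad
h(t)=\frac{tI_3(t)}{I_1(t)} .
\end{equation}
For each $s\in(0,1)$ and all but one $t\in(0,s)$, there is exactly one $t^*\ne t$ in $(0,s)$ with
\begin{equation}\label{eq:twin}
(s-t)h(t)=(s-t^*)h(t^*).
\end{equation}
View the homogeneous spheroids with squared axis ratios $t$ and $t^*$ at the inclinations given by (\ref{eq:s}), and let their masses satisfy
\begin{equation}\label{eq:mass}
\frac{M I_1(t)}{1-t}=\frac{M^* I_1(t^*)}{1-t^*}.
\end{equation}
Then they have the same data for an infinite-dimensional family of steady distribution functions. Any two inclinations in $(0,\pi/2)$ can be confused in this way.

Homogeneous collisionless ellipsoids are classical; see Freeman \cite{fre} and Fridman and Polyachenko \cite{fp}. Our construction writes the orbit of a star in terms of two spherically symmetric vectors in $\R^4$. A change of inclination then acts on each vector by a rotation, and so cannot be seen.

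Section \ref{sec:sph} describes the steady homogeneous spheroids and constructs the distribution functions that are needed. Section \ref{sec:deg} proves the degeneracy, a converse within the class of homogeneous spheroids, and a continuous degeneracy for rotating ellipsoids. Section \ref{sec:ex} gives a numerical example and a consequence for gravitational lensing. A concavity property of $h$ is proved in the Appendix.

\section{Homogeneous spheroids}\label{sec:sph}

In this section we compute the data of a homogeneous spheroid in coordinates that do not depend on its shape or mass. Two standard facts are used throughout. First, inside a homogeneous ellipsoid with mass $M$ and semi-axes $a_1,a_2,a_3$, the potential is a constant plus $\frac12\sum_j\omega_j^2x_j^2$, where
\begin{equation}\label{eq:omega}
\omega_j^2=\frac{3M}{2}\int_0^\infty\frac{du}{(a_j^2+u)\prod_{k}(a_k^2+u)^{1/2}},
\qquad \sum_j\omega_j^2=\frac{3M}{a_1a_2a_3};
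\end{equation}
see Chandrasekhar \cite[Chapter 3]{cha}. A law under which $\mathbf{x}$ lies in the ellipsoid is invariant under the true flow if and only if it is invariant under this harmonic flow. Indeed, in either case almost every orbit stays in the ellipsoid at all rational times, hence at all times.

Second, let $(U_1,\ldots,U_5)$ be uniform on the unit sphere $S^4\subset\R^5$. Then $(U_1,\ldots,U_4)$ has density proportional to $(1-|u|^2)^{-1/2}$ on the unit ball of $\R^4$, and its squared length is $\Beta(2,\frac12)$. The vector $(U_1,U_2,U_3)$ is uniform on the unit ball of $\R^3$.

\subsection{Orbit laws}

Take semi-axes $(1,1,\sqrt t)$ with $0<t<1$. The major semi-axis is observed, so this only fixes the unit of length. The horizontal and vertical frequencies are given by
\[
\Omega^2=\tfrac32MI_1(t),\qquad \omega^2=\tfrac32MI_3(t).
\]
Introduce the complex coordinates
\begin{equation}\label{eq:z}
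z_\pm=\frac12\Bigl\{x_1+ix_2\mp\frac{i}{\Omega}(v_1+iv_2)\Bigr\},\qquad
z_0=\frac1{\sqrt t}\Bigl(x_3-\frac{iv_3}{\omega}\Bigr).
\end{equation}
Thus $x_1+ix_2=z_++z_-$ and $v_1+iv_2=i\Omega(z_+-z_-)$. In time $\tau$ the flow multiplies $(z_+,z_-,z_0)$ by $(e^{i\Omega\tau},e^{-i\Omega\tau},e^{i\omega\tau})$. A rotation by $\phi$ about the axis multiplies it by $(e^{i\phi},e^{i\phi},1)$.

Call a probability law $\nu$ on $\C^3$ an \emph{orbit law} if
\begin{itemize}
\item[(a)] it is invariant under separate rotations of $z_+$, $z_-$ and $z_0$;
\item[(b)] $(z_++z_-,\re z_0)$ is uniform on the unit ball of $\R^3$.
\end{itemize}
Neither condition involves $t$ or $M$. Write $\G(\nu,t,M,\theta)$ for the galaxy obtained from $\nu$ through (\ref{eq:z}) and viewed at inclination $\theta$.

An orbit law has compact support. By (a), its characteristic function at $(\zeta_+,\zeta_-,\zeta_0)\in\C^3$ is therefore a power series in the squared moduli. We write it as
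\begin{equation}\label{eq:Psi}
\Psi(p_+,p_-,p_0),\qquad p_\pm=|\zeta_\pm|^2+|\zeta_0|^2,\quad p_0=|\zeta_0|^2 .
\end{equation}
With $s$ as in (\ref{eq:s}), define $\gamma$, $\sigma$ and an angle $\alpha\in(0,\pi/2]$ by
\begin{equation}\label{eq:gs}
\gamma=\Omega\sin\theta,\qquad \sigma=\sqrt t\,\omega\cos\theta,\qquad
(\cos\alpha,\sin\alpha)=\frac{(\cos\theta,\sqrt t\sin\theta)}{\sqrt s}.
\end{equation}

\begin{proposition}\label{prop:orbit}
For every orbit law $\nu$, the galaxy $\G(\nu,t,M,\theta)$ is a steady axisymmetric homogeneous spheroid. If $\omega/\Omega$ is irrational, every steady axisymmetric homogeneous spheroid with these parameters has this form. The characteristic function of $(X,Y/\sqrt s,V)$ at $(k_1,k_2,k_3)$ is $\Psi(p_+,p_-,p_0)$, where
\begin{equation}\label{eq:p}
p_\pm=(k_1\pm\gamma k_3)^2+k_2^2+\sigma^2k_3^2,\qquad
p_0=k_2^2\sin^2\alpha+\sigma^2k_3^2 .
\end{equation}
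\end{proposition}

\begin{proof}
Condition (b) says that $\mathbf{x}$ is uniform on the spheroid, and (a) implies invariance under the flow and under rotations. If $\omega/\Omega$ is irrational, the angles $(\phi+\Omega\tau,\phi-\Omega\tau,\omega\tau)$ are dense in the three-dimensional torus. The two invariances then imply (a). Finally, (\ref{eq:data}) reads
\begin{equation}\label{eq:XYV}
\begin{aligned}
X&=\re(z_++z_-),\\
Y/\sqrt s&=\cos\alpha\,\im(z_++z_-)+\sin\alpha\,\re z_0,\\
V&=\gamma\re(z_+-z_-)+\sigma\im z_0 .
\end{aligned}
\end{equation}
So the required characteristic function is that of $\nu$ at $\zeta_\pm=k_1\pm\gamma k_3+ik_2\cos\alpha$ and $\zeta_0=k_2\sin\alpha+i\sigma k_3$. This gives (\ref{eq:p}).
\end{proof}

We call the spheroid \emph{nonresonant} if $\omega/\Omega$ is irrational. This excludes only countably many $t$, because $I_3/I_1$ is analytic and nonconstant.

\subsection{Paired laws}

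Once $s$, $\gamma$ and $\sigma$ are fixed, the inclination enters (\ref{eq:p}) only through $p_0$. Call an orbit law \emph{paired} if $\Psi$ does not depend on $p_0$.

To construct paired laws, let $(R_+,R_-)$ be a pair of nonnegative random variables. Let $e_+$ and $e_-$ be uniform on the unit sphere of $\C^2=\R^4$, independent of each other and of $(R_+,R_-)$. Set
\begin{equation}\label{eq:pair}
(z_+,u_+)=R_+e_+,\qquad (z_-,u_-)=R_-e_-,\qquad z_0=u_++u_- .
\end{equation}

\begin{proposition}\label{prop:paired}
If $T=|R_+e_++R_-e_-|^2$ is $\Beta(2,\frac12)$, then (\ref{eq:pair}) defines a paired orbit law. The condition holds in both of the following cases.
\begin{itemize}
\item[\rm(i)] $R_-=0$ and $R_+^2\sim\Beta(2,\frac12)$.
\item[\rm(ii)] $R_\pm=\frac12\{\sqrt{1-W+WB}\pm\sqrt{1-W}\}$, where $B$ and $W$ are independent, $B\sim\Beta(3,\frac12)$, and $W$ has the mixture law $\frac45\Beta(\frac12,\frac32)+\frac15\Beta(\frac32,\frac12)$.
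\end{itemize}
In case {\rm(ii)} the orbit law has a density on $\C^3$.
\end{proposition}

\begin{proof}
The joint law in (\ref{eq:pair}) is unchanged when $z_+$ is rotated, when $z_-$ is rotated, or when $u_+$ and $u_-$ are rotated together. This gives (a). The vector $(z_++z_-,z_0)=R_+e_++R_-e_-$ is spherically symmetric in $\R^4$ with squared length $T$. So it has the law of $(U_1,\ldots,U_4)$, which gives (b). If $j(|\cdot|)$ is the characteristic function of $e_+$, then
\begin{equation}\label{eq:jj}
\Psi=E\bigl[j(R_+\sqrt{p_+})\,j(R_-\sqrt{p_-})\bigr],
\end{equation}
so the law is paired. Case (i) is immediate.

In case (ii), put $C=(1+e_+\cdot e_-)/2$, using the inner product of $\R^4$. Then $C\sim\Beta(\frac32,\frac32)$, and
\[
T=(R_+-R_-)^2+4R_+R_-C=1-W(1-BC).
\]
Write $(a)_n=a(a+1)\cdots(a+n-1)$. The $n$th moment of $BC$ is $(\frac32)_n/(\frac72)_n$, so $1-BC\sim\Beta(2,\frac32)$. Also
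\[
EW^n=\frac{4(\frac12)_n+(\frac32)_n}{5\,(2)_n}=\frac{2n+5}{5}\,\frac{(\frac12)_n}{(2)_n},
\qquad (\tfrac72)_n=\frac{2n+5}{5}\,(\tfrac52)_n .
\]
Hence $E(1-T)^n=(\frac12)_n/(\frac52)_n$ for all $n$, that is, $T\sim\Beta(2,\frac12)$. The pair $(R_+,R_-)$ has a density, so $(R_+e_+,R_-e_-)$ has a density on $\R^8$. The vector $(z_+,z_-,z_0)$ is its image under a linear surjection, and therefore has a density too.
\end{proof}

Case (i) is the classical spheroid in which the stars move on circles while oscillating vertically \cite{fp}. In case (ii) the galaxy has an ordinary nonnegative distribution function, with velocity dispersion in all three directions.

\begin{remark}\label{rem:many}
The paired laws form an infinite-dimensional convex set. Take any law of $(R_+,R_-)$ on $[\frac12,\frac23]\times[\frac16,\frac14]$. The resulting $T$ lies in $[\frac1{16},\frac{121}{144}]$ and has a density bounded by an absolute constant. A fixed small multiple of this density lies below the $\Beta(2,\frac12)$ density. The remainder can be supplied by a component with $R_-=0$. Different laws of $(R_+,R_-)$ give different orbit laws, because (\ref{eq:jj}) determines the characteristic function of $(R_+e_+,R_-e_-)$.
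\end{remark}

\section{Degeneracy of the inclination}\label{sec:deg}

For a given paired law, the data depend on $(t,M,\theta)$ only through $(s,\gamma,\sigma)$. It remains to study the map between these triples. By (\ref{eq:s}), $\sin^2\theta=(1-s)/(1-t)$, so
\begin{equation}\label{eq:K}
\gamma^2=\frac{3(1-s)}{2}\,\frac{MI_1(t)}{1-t},\qquad
\frac{\sigma^2}{\gamma^2}=h(t)\cot^2\theta=\frac{(s-t)h(t)}{1-s}=:K_s(t).
\end{equation}

\begin{proposition}\label{prop:h}
The function $\log h$ is strictly concave on $(0,1)$, with $h(0+)=0$ and $h(1)=1$.
\end{proposition}

See the Appendix for the proof. It follows that $K_s$ is strictly log-concave on $(0,s)$ and tends to zero at both ends. So it has a unique maximizer $t_s$, and it takes each value in $(0,K_s(t_s))$ exactly twice. This proves the assertion made at (\ref{eq:twin}).

\subsection{Axisymmetric twins}

Call $(t,M,\theta)$ and $(t^*,M^*,\theta^*)$ \emph{twins} if $t\ne t^*$, they give the same $s$ in (\ref{eq:s}), and (\ref{eq:twin}) and (\ref{eq:mass}) hold. Twins have different inclinations. Every triple with $\theta<\pi/2$ and $t\ne t_s$ has exactly one twin.

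\begin{theorem}\label{thm:main}
\begin{itemize}
\item[\rm(i)] If $(t,M,\theta)$ and $(t^*,M^*,\theta^*)$ are twins and $\nu$ is any paired law, then the steady axisymmetric galaxies $\G(\nu,t,M,\theta)$ and $\G(\nu,t^*,M^*,\theta^*)$ have the same data.
\item[\rm(ii)] For any $0<\theta<\theta^*<\pi/2$, there are twins with these inclinations.
\item[\rm(iii)] Fix $s$ and let $t\to0$. Then $t^*\to s$, $\theta\to\arccos\sqrt s$, $\theta^*\to\pi/2$, and
\[
\frac{M}{M^*}\to\frac{2I_1(s)}{\pi(1-s)}\ge\frac{4}{3\pi(1-s)} .
\]
In particular, the mass ratio of twins is unbounded.
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{eq:K}), twins have the same $s$, $\gamma$ and $\sigma$. They therefore have the same $p_\pm$ in (\ref{eq:p}), and (i) follows from Proposition \ref{prop:orbit}.

For (ii), let $s$ vary over $(\cos^2\theta,1)$, and define $t$ and $t^*$ from $\theta$ and $\theta^*$ by (\ref{eq:s}). Then $0<t<t^*<s$. Consider the continuous function
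\[
s\mapsto h(t)\cot^2\theta-h(t^*)\cot^2\theta^* .
\]
At the left end $t\to0$ while $t^*$ has a positive limit, so the function is negative there. At the right end $t,t^*\to1$, and the function tends to $\cot^2\theta-\cot^2\theta^*>0$. At a zero, (\ref{eq:twin}) holds. Choose the masses by (\ref{eq:mass}).

For (iii), note that $K_s(t^*)=K_s(t)\to0$ with $t^*>t_s$, so $t^*\to s$. The limits follow from (\ref{eq:s}), (\ref{eq:mass}) and $I_1(0)=\pi/2$. The inequality follows from $I_1(s)\ge I_1(1)=2/3$.
\end{proof}

\begin{corollary}\label{cor:est}
Consider the steady axisymmetric galaxies in which mass follows light and $\mu$ has a compactly supported density. No estimator based on independent observations of $(X,Y,V)$ is consistent over this class for the inclination or for the total mass.
\end{corollary}

\begin{proof}
Take twins with $M\ne M^*$ and the law of Proposition \ref{prop:paired}(ii). For every sample size, any estimator has the same distribution under the two galaxies.
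\end{proof}

\subsection{A converse}

We next show that twins are the only ambiguity among nonresonant homogeneous spheroids, whatever their distribution functions. The main step is to read $\gamma$ from the data. This is possible because there must be nearly circular orbits at the equator. The proof applies the inverse Abel transform and uses the monotonicity that positivity imposes on it. Groeneboom and Jongbloed \cite{gj} and Sen and Woodroofe \cite{sw} use such monotonicity to estimate radial distributions from sections and from projections.

\begin{proposition}\label{prop:edge}
The support of every orbit law contains $(1,0,0)$ or $(0,1,0)$.
\end{proposition}

\begin{proof}
By (a), the characteristic function of $(z_++z_-,z_0)$ depends on its second argument only through the modulus. It is therefore determined by (b). Hence $(z_++z_-,z_0)$ has the law of $(U_1,\ldots,U_4)$. Put
\[
S=1-|z_++z_-|^2-|z_0|^2,\qquad S_0=1-(|z_+|+|z_-|)^2-|z_0|^2,\qquad D=4|z_+||z_-|.
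\]
Then $(S,|z_0|^2)$ has density $c\,u^{-1/2}$, with $c$ constant, on the triangle $\{(u,r):u>0,\ r>0,\ u+r<1\}$. On the other hand, given the three moduli, the phases are independent and uniform. So $S$ has conditionally the arcsine law on $[S_0,S_0+D]$.

Fix $\varepsilon\in(0,\frac12)$ and let $F=\{|z_0|^2<\varepsilon\}$. For $0<u<\varepsilon$, the density just found gives
\begin{equation}\label{eq:abel}
A(u):=E\biggl[\frac{\mathbf 1\{S<u\}}{\sqrt{u-S}}\,\mathbf 1_F\biggr]
=c\,\varepsilon\int_0^u\frac{dy}{\sqrt{y(u-y)}}=c\,\varepsilon\pi .
\end{equation}
Suppose that $S_0+D\ge\varepsilon$ almost surely on $F$. On $F$, the conditional expectation of $\mathbf 1\{S<u\}/\sqrt{u-S}$ given the moduli vanishes for $u\le S_0$. For $S_0<u<\varepsilon$ it equals
\[
\frac1\pi\int_0^1\frac{dy}{\sqrt{y(1-y)\{D-(u-S_0)y\}}}.
\]
It is thus nondecreasing on $(0,\varepsilon)$ and strictly increasing on $(S_0,\varepsilon)$. Since $S_0\le S$, the event $F\cap\{S_0<\varepsilon/3\}$ has positive probability. Hence $A(\varepsilon/3)<A(2\varepsilon/3)$, contrary to (\ref{eq:abel}).

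So with positive probability $|z_0|^2<\varepsilon$ and $S_0+D<\varepsilon$. On that event $(|z_+|-|z_-|)^2>1-2\varepsilon$. Also $S\ge0$ almost surely, which forces $S_0\ge0$ almost surely. Letting $\varepsilon\to0$, we find a point of the support at which one of $|z_+|$, $|z_-|$ equals one and the other two moduli vanish. Now apply (a).
\end{proof}

For a spheroid with parameters (\ref{eq:gs}), put
\begin{equation}\label{eq:lambda}
\lambda=\gamma^2-\sigma^2\cot^2\alpha=\gamma^2-\sigma^2\frac{s-t}{t(1-s)} .
\end{equation}

\begin{theorem}\label{thm:converse}
Suppose that two steady axisymmetric galaxies are nonresonant homogeneous oblate spheroids and have the same data. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] They have the same shape, mass, inclination and phase-space law.
\item[\rm(ii)] Their parameters are twins. If in addition $\lambda+\lambda^*\neq0$, their orbit laws are equal and paired.
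\end{itemize}
In particular, at most two galaxies of this class have the same data.
\end{theorem}

\begin{proof}
The image determines the major semi-axis and $s$. By Proposition \ref{prop:orbit}, the galaxies are $\G(\nu,t,M,\theta)$ and $\G(\nu^*,t^*,M^*,\theta^*)$ for some orbit laws $\nu$ and $\nu^*$.

The support of the data is the image under (\ref{eq:XYV}) of the compact support of $\nu$. On the latter, $(|z_+|+|z_-|)^2+|z_0|^2\le1$. Hence $X=1$ forces $z_0=0$ and $|V|\le\gamma$. By Proposition \ref{prop:edge} this bound is attained. So $\gamma$ is determined by the data. Next, (a) and (b) give
\[
E\{\re(z_+-z_-)\}^2=EX^2=\tfrac15,\qquad E(\im z_0)^2=E(\re z_0)^2=\tfrac15,
\]
and the two terms of $V$ are uncorrelated. Thus $EV^2=(\gamma^2+\sigma^2)/5$, and $\sigma$ is determined too. If $\sigma=0$, then $t=t^*=s$. In general, (\ref{eq:K}) shows that the two triples of parameters are equal or twins.

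It remains to compare the orbit laws. Let $\Psi_n$ and $\Psi_n^*$ be the homogeneous parts of degree $n$ of their series (\ref{eq:Psi}). After the substitution (\ref{eq:p}), they agree as polynomials in $k$, and hence for all complex $k$. Fix $\ell\ne0$ and $Q$. For $u\in\C\setminus\{0\}$, choose $k$ with
\[
k_1^2=u,\qquad k_1k_3=\ell,\qquad k_1^2+k_2^2+(\gamma^2+\sigma^2)k_3^2=Q .
\]
Then $p_\pm=Q\pm2\gamma\ell$ and $p_0=(Q-u-\lambda\ell^2/u)\sin^2\alpha$. Define the polynomial
\[
g(y)=\Psi_n\bigl(Q+2\gamma\ell,\ Q-2\gamma\ell,\ (Q-y)\sin^2\alpha\bigr),
\]
and define $g^*$ in the same way from $\Psi^*_n$ and $\alpha^*$. We obtain
\begin{equation}\label{eq:laurent}
g(u+\lambda\ell^2/u)=g^*(u+\lambda^*\ell^2/u)\qquad\text{for all }u\ne0 .
\end{equation}

If the parameters are equal, then $g=g^*$ for all $n$, $\ell$ and $Q$. Since $\gamma>0$ and $\sin\alpha>0$, this gives $\Psi=\Psi^*$, and (i) holds.

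If they are twins, then $\sigma>0$, and (\ref{eq:lambda}) shows that $\lambda\ne\lambda^*$. Suppose that $g$ or $g^*$ is nonconstant. The highest powers of $u$ in (\ref{eq:laurent}) show that they have the same degree $m\ge1$ and the same leading coefficient. The coefficients of $u^{-m}$ then give $\lambda^m=(\lambda^*)^m$, so $\lambda+\lambda^*=0$. Apart from this case, $g$ and $g^*$ are equal constants for all $n$, $\ell$ and $Q$. Then $\Psi=\Psi^*$, and this function does not depend on $p_0$.

The last assertion follows because a triple has at most one twin, and galaxies with equal triples and equal data coincide.
\end{proof}

\begin{remark}\label{rem:generic}
Paired laws are special. The terms of degree two in $\Psi$ show that a paired law satisfies
\[
E\bigl[(|z_+|^2-|z_-|^2)(|z_+|^2+|z_-|^2-2|z_0|^2)\bigr]=0 .
\]
Start from the law in Proposition \ref{prop:paired}(i), and exchange $z_+$ with $z_-$ whenever $|z_+|^2<2|z_0|^2$. The result is an orbit law for which this expectation is positive. Any admixture of it makes a paired law unpaired. So, within the class of Theorem \ref{thm:converse} and when $\lambda+\lambda^*\ne0$, the inclination is identified for a weakly open and dense set of orbit laws. Exact degeneracy and generic recovery both occur in one class of models.
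\end{remark}

\subsection{Rotating ellipsoids}

We now allow a galaxy to be steady in a frame that rotates uniformly about the third axis, as a bar is. Mass still follows light. The inclination is measured from the rotation axis, and $V$ is an inertial velocity. For $s\in(0,1)$ and $\gamma,\sigma>0$, let $P_{s,\gamma,\sigma}$ be the uniform law on
\[
\biggl\{(X,Y,V):X^2+\frac{Y^2}{s}+\frac{(V-\gamma X)^2}{\sigma^2}\le1\biggr\}.
\]
By (\ref{eq:XYV}), these are the data produced by the orbit law in Proposition \ref{prop:paired}(i). They show no sign of triaxiality, since the isophotes are similar ellipses and the rotation is aligned with them. The galaxies in the next proof are Freeman's ellipsoids \cite{fre}. We include their short construction.

\begin{theorem}\label{thm:bars}
Let $s\in(0,1)$ and $\gamma,\sigma>0$. For every $\theta\in(\arccos\sqrt s,\pi/2]$, there is a homogeneous ellipsoid, steady in a uniformly rotating frame, whose data at inclination $\theta$ are $P_{s,\gamma,\sigma}$. If $\sigma^2/\gamma^2<K_s(t_s)$, the same data also belong to two steady axisymmetric galaxies.
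\end{theorem}

\begin{proof}
Consider a homogeneous ellipsoid with horizontal semi-axes $a_L\ge a_S$ and vertical semi-axis $c$. Let $\xi$ and $\eta$ be the coordinates along the horizontal axes. By (\ref{eq:omega}), the corresponding frequencies satisfy $\omega_L\le\omega_S$. Let the figure rotate at angular speed $\omega_L$. In the rotating frame the equations of motion are
\[
\ddot\xi=2\omega_L\dot\eta,\qquad
\ddot\eta=-2\omega_L\dot\xi-(\omega_S^2-\omega_L^2)\eta,\qquad
\ddot x_3=-\omega_3^2x_3 .
\]
Put $\beta=(\omega_S^2+3\omega_L^2)^{1/2}$ and $\kappa=2\omega_La_S/(\beta a_L)$, so that $\kappa\le a_S/a_L\le1$. With $U$ uniform on $S^4$, set
\begin{gather*}
\xi=a_L\bigl(\sqrt{1-\kappa^2}\,U_3-\kappa U_2\bigr),\qquad \eta=a_SU_1,\qquad x_3=cU_4,\\
\dot\xi=2\omega_L\eta,\qquad \dot\eta=\beta a_SU_2,\qquad \dot x_3=\omega_3cU_5 .
\end{gather*}
The flow rotates $(U_1,U_2)$ at rate $\beta$, rotates $(U_4,U_5)$ at rate $\omega_3$, and fixes $U_3$. So this law is invariant. The variables $\xi/a_L$, $\eta/a_S$ and $x_3/c$ are orthonormal linear forms in $U$. Hence the position is uniform on the ellipsoid, and the galaxy is self-consistent. Its horizontal inertial velocities are
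\begin{equation}\label{eq:inertial}
\begin{aligned}
v_\xi&=\dot\xi-\omega_L\eta=\omega_L\eta,\\
v_\eta&=\dot\eta+\omega_L\xi=\omega_L\Bigl(1-\frac{2a_S^2}{a_L^2}\Bigr)\xi+\beta a_S\sqrt{1-\kappa^2}\,\tilde U,
\end{aligned}
\end{equation}
where $\tilde U=\sqrt{1-\kappa^2}\,U_2+\kappa U_3$. The forms $\tilde U$ and $U_5$ complete the three position forms to an orthonormal basis.

Now fix $\theta$. At the moment of observation, let the semi-axes along $x_1,x_2,x_3$ be $1,b,c$, where
\[
\frac1{\sqrt2}<b<\frac{\sqrt s}{\cos\theta},\qquad b^2\cos^2\theta+c^2\sin^2\theta=s .
\]
The upper limit for $b$ exceeds one, and is infinite if $\theta=\pi/2$. For $b\ge1$ take $(x_1,x_2)=(\eta,\xi)$, and for $b\le1$ take $(x_1,x_2)=(\xi,-\eta)$. By (\ref{eq:inertial}), $V=\gamma_bX+\sigma_bN$, where $N$ is a unit linear form in $(\tilde U,U_5)$ and
\[
\begin{array}{lll}
\gamma_b=\omega_2\sin\theta, & \sigma_b^2=c^2\omega_3^2\cos^2\theta & (b\ge1),\\[3pt]
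\gamma_b=(2b^2-1)\omega_1\sin\theta,\quad & \sigma_b^2=c^2\omega_3^2\cos^2\theta+\beta^2b^2(1-\kappa^2)\sin^2\theta\quad & (b\le1).
\end{array}
\]
The forms $X$, $Y/\sqrt s$ and $N$ are orthonormal. So the data are $P_{s,\gamma_b,\sigma_b}$ whenever $\sigma_b>0$.

All frequencies are proportional to $\sqrt M$, so $\sigma_b/\gamma_b$ does not depend on $M$. It is continuous in $b$, because $\kappa=1$ at $b=1$. As $b\downarrow1/\sqrt2$ it tends to infinity, since $\gamma_b\to0$ and $\kappa\le b$. If $\theta=\pi/2$, it vanishes at $b=1$. If $\theta<\pi/2$, let $b\uparrow\sqrt s/\cos\theta$. Then $c\to0$, and (\ref{eq:omega}) gives $c^2\omega_3^2\le3Mc/b\to0$, while $\omega_2$ stays bounded away from zero. So the ratio tends to zero.

In either case some $b$ has $\sigma_b/\gamma_b=\sigma/\gamma$. Choose $M$ so that $\gamma_b=\gamma$. The last assertion of the theorem follows from (\ref{eq:K}), Proposition \ref{prop:h} and Proposition \ref{prop:paired}(i).
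\end{proof}

\section{A numerical example}\label{sec:ex}

With $q=\sqrt t$ and $e=\sqrt{1-t}$, the integrals (\ref{eq:I}) are
\[
I_1=\frac{\arccos q-qe}{e^3},\qquad I_3=\frac2q-2I_1 .
\]
Given two axis ratios, (\ref{eq:twin}) is a linear equation for $s$. For the axis ratios $0.1$ and $0.8$ it gives $s\approx0.7497$, and we obtain the following twins.
\begin{center}
\begin{tabular}{lccccc}
\hline
 & axis ratio & inclination & relative mass & apparent axis ratio & $\sigma/\gamma$\\
\hline
thin & $0.1$ & $30.2^\circ$ & $1.50$ & $0.866$ & $0.605$\\
thick & $0.8$ & $56.5^\circ$ & $1$ & $0.866$ & $0.605$\\
\hline
\end{tabular}
\end{center}
One galaxy is a disc and the other is nearly round. With any paired law they have the same image and the same velocity distribution along every line of sight, although the disc is half again as massive.

The example also bears on measurements of the Hubble constant $H_0$ from lensing time delays. Replacing the convergence $\kappa_{\rm lens}$ of a lens by $r\kappa_{\rm lens}+1-r$, and rescaling the unseen source, preserves the images and multiplies the delays by $r$ \cite{fgs}. Spatially resolved stellar kinematics are used to break this mass-sheet degeneracy \cite{sha}. But twins have proportional surface densities. Suppose, as usual, that an external sheet exerts no force on the stars, and take $r=M^*/M\approx0.67$. Then the thick galaxy with a sheet of convergence $1-r$ gives the same lensed images as the thin galaxy alone. A change of $H_0$ rescales all lengths. If masses are rescaled by the same factor, velocities and convergences are unchanged, while delays vary as $1/H_0$. So the two systems have the same images, delays and stellar kinematics for values of $H_0$ in the ratio $r$.

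The examples settle the question of identifiability in general, but they are idealized. They have uniform density and a sharp edge, and we make no claim about their stability. We have not decided whether smooth, centrally concentrated galaxies without dark matter can be exactly degenerate.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:h}]
Clearly $h(1)=1$. Since $tI_3(t)\le2\sqrt t$ and $I_1(t)\ge2/3$, we have $h(0+)=0$. The function $I_1$ is a mixture of log-convex functions of $t$, and so is log-convex. As $(\log t)''=-1/t^2$, it suffices to show that $t^2(\log I_3)''<1$.

Normalize the integrand of $I_3$ to a probability density in $u$, and put $y=t/(t+u)$. Then $y$ has density proportional to $y^{1/2}/\{t+(1-t)y\}$ on $(0,1)$. Differentiation under the integral gives
\[
t^2(\log I_3)''=\tfrac{15}{4}Ey^2-\tfrac94(Ey)^2 .
\]
The ratio $Ey^2/Ey$ is the mean of the $\Beta(\frac52,1)$ law reweighted by the decreasing function $1/\{t+(1-t)y\}$. Such a reweighting lowers the mean, so $Ey^2\le\frac57Ey$. With $m=Ey$ we obtain
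\[
t^2(\log I_3)''\le\tfrac{75}{28}m-\tfrac94m^2\le\bigl(\tfrac{25}{28}\bigr)^2<1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{cap} Cappellari, M. (2016). Structure and kinematics of early-type galaxies from integral field spectroscopy. \emph{Annu. Rev. Astron. Astrophys.} \textbf{54} 597--665.

\bibitem{cha} Chandrasekhar, S. (1969). \emph{Ellipsoidal Figures of Equilibrium}. Yale Univ. Press.

\bibitem{fgs} Falco, E.E., Gorenstein, M.V. and Shapiro, I.I. (1985). On model-dependent bounds on $H_0$ from gravitational images: application to Q0957+561A,B. \emph{Astrophys. J.} \textbf{289} L1--L4.

\bibitem{fre} Freeman, K.C. (1966). Structure and evolution of barred spiral galaxies, II. \emph{Mon. Not. R. Astron. Soc.} \textbf{134} 1--14.

\bibitem{fp} Fridman, A.M. and Polyachenko, V.L. (1984). \emph{Physics of Gravitating Systems I: Equilibrium and Stability}. Springer.

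\bibitem{gb} Gerhard, O. and Binney, J. (1996). On the deprojection of axisymmetric bodies. \emph{Mon. Not. R. Astron. Soc.} \textbf{279} 993. arXiv:astro-ph/9508116.

\bibitem{gj} Groeneboom, P. and Jongbloed, G. (1995). Isotonic estimation and rates of convergence in Wicksell's problem. \emph{Ann. Statist.} \textbf{23} 1518--1542.

\bibitem{kra} Krajnovi\'c, D., Cappellari, M., Emsellem, E., McDermid, R.M. and de Zeeuw, P.T. (2005). Dynamical modelling of stars and gas in NGC 2974: determination of mass-to-light ratio, inclination and orbital structure by Schwarzschild's method. \emph{Mon. Not. R. Astron. Soc.} \textbf{357} 1113. arXiv:astro-ph/0412186.

\bibitem{lt} Lipka, M. and Thomas, J. (2021). A novel approach to optimize the regularization and evaluation of dynamical models using a model selection framework. \emph{Mon. Not. R. Astron. Soc.} \textbf{504} 4599. arXiv:2104.10168.

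\bibitem{pas} Pascale, R., Battaglia, G., Arroyo-Polonio, J.M., Vasiliev, E., Nipoti, C. and Thomas, G.F. (2026). Multi-component, axisymmetric dynamical models of dSphs based on distribution functions: inferences on dark matter and intermediate-mass black holes in Draco and Ursa Minor. arXiv:2604.24855.

\bibitem{ryb} Rybicki, G.B. (1987). Deprojection of galaxies: how much can be learned? In \emph{Structure and Dynamics of Elliptical Galaxies} (IAU Symposium 127) 397. Reidel.

\bibitem{sw} Sen, B. and Woodroofe, M. (2012). Bootstrap confidence intervals for isotonic estimators in a stereological problem. \emph{Bernoulli} \textbf{18} 1249--1266.

\bibitem{sha} Shajib, A.J. \emph{et al.} (2023). TDCOSMO. XII. Improved Hubble constant measurement from lensing time delays using spatially resolved stellar kinematics of the lens galaxy. arXiv:2301.02656.

\bibitem{bv} van den Bosch, R.C.E. and van de Ven, G. (2009). Recovering the intrinsic shape of early-type galaxies. \emph{Mon. Not. R. Astron. Soc.} \textbf{398} 1117. arXiv:0811.3474.

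\bibitem{ver} Verolme, E.K. \emph{et al.} (2002). A SAURON study of M32: measuring the intrinsic flattening and the central black hole mass. \emph{Mon. Not. R. Astron. Soc.} \textbf{335} 517.

\end{thebibliography}

\end{document}
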